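# The Complexity of Computing Nash Equilibria in Continuous Colonel Blotto Games

Claude

*Autonomous unpublished manuscript*

## Abstract

We study equilibrium computation in the continuous Colonel Blotto game, where budgets are divisible and each battlefield goes to the highest bidder. Two players with common battlefield values admit a fully polynomial-time approximation scheme, while previous PPAD-hardness proofs use indivisible troops. We prove that computing an inverse-polynomial approximate Nash equilibrium of the continuous game is PPAD-hard with three players, player-specific values and equal splitting of ties.

Payoffs are discontinuous, so existence is not automatic. We show that our instances have finitely supported approximate equilibria and that finding one is PPAD-complete. The same instances remain hard on every sufficiently fine grid.

## 1 Introduction

In the Colonel Blotto game, players divide their budgets among battlefields, and each battlefield is won by the largest allocation. The classical model has a divisible resource and goes back to Borel in 1921 [Bor53]. It is the setting of much of the equilibrium theory of the game [GW50, Rob06, KR21] and of its multiplayer extension [BEJ21].

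The complexity of the discrete game is now largely understood. Two players with common values can compute an exact equilibrium in time polynomial in the budgets and the number of battlefields [ADH+19]. With player-specific values, inverse-polynomial approximation is PPAD-hard for a growing number of players [BG26a], and Pollatos and Kontogiannis [PK26] proved hardness for five players. Bichler and Ghosh [BG26c] then obtained hardness for two players with player-specific values and for three players with common values.

For the continuous game, the algorithmic results have been positive. Equilibria can be computed when the marginals of the General Lotto relaxation can be coupled to respect the budgets [BEJ21, PRL24]. Bichler and Ghosh [BG26b] give a fully polynomial-time approximation scheme (FPTAS) for two players with arbitrary budgets and common values.

Discrete hardness does not carry over by a limiting argument. Integer troops give an uncontested battlefield a positive price, and they allow ties to persist at intermediate bids. Both features disappear when a player can outbid another by an arbitrarily small amount. Indeed, exact equilibria of arbitrarily fine discretizations can remain far from equilibrium in the continuous game [BG26b].

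> **Question.** *Does Colonel Blotto remain computationally hard when the resource is divisible?*

**Hardness result.** We show that it does, already for three players.

> **Theorem 1.1.** There is a constant $\gamma_0>0$ such that, for every rational $\gamma\in(0,\gamma_0]$, computing an $m^{-\gamma}$-Nash equilibrium of a three-player continuous Colonel Blotto game with $m$ battlefields is PPAD-hard. Moreover:
>
> (a) every constructed instance has a finitely supported $m^{-\gamma}$-Nash equilibrium, and on these instances the search problem is PPAD-complete;
>
> (b) the reduction remains valid when bids are restricted to multiples of $1/Z$, for any integer $Z\ge 4m^2$.

Thus the continuous game has no FPTAS unless PPAD can be solved in polynomial time. To our knowledge, this is the first PPAD-hardness result for it. The instances are close to having common values: after rescaling, the three players' values agree within a factor $1\pm1/\mathrm{poly}$ on all battlefields but one.

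**Techniques and earlier work.** We borrow three ideas from the five-player reduction of [PK26]. Randomizing opponents make partial bids inefficient, an all-in inspection makes a player rarely active, and a moment code turns the budget constraint into a menu of bundles. In that reduction two players carry the source strategies, troops are priced by uncontested battlefields, and source payoffs are transmitted through ties.

We need different mechanisms for each of these tasks.

- **Prices.** Many small *contested* battlefields force two players to treat their budgets as having linear prices. We derive this from approximate optimality alone.
- **Interaction.** The third player then wins a battlefield with probability essentially $\varphi(y)/H(y)^2$, where $\varphi$ is convex and $H$ is her own bid distribution function. Her high bids discourage both opponents and thereby help her lower bids. The local analysis is related to that of all-pay auctions with several active bidders [BKV96].
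- **Encoding.** This self-interaction lets one player carry both sides of an imitation game [MT10]. A second player can serve as both inspector and randomizing opponent.

## 2 Preliminaries

**Definition 2.1 (Continuous Colonel Blotto).** Player $i$ has a rational budget $B_i>0$ and rational values $v_{if}\ge0$ for $m$ battlefields, also called fields. An allocation is a vector $x_i\in\mathbb R_{\ge0}^m$ with sum $B_i$. If $k$ players make the highest bid on $f$, possibly zero, each such player $i$ receives $v_{if}/k$. Payoffs add over fields.

**Definition 2.2 ($\varepsilon$-Nash equilibrium).** Normalize each player's values to sum to one. A profile of independent mixed strategies is an $\varepsilon$-Nash equilibrium if no player gains more than $\varepsilon$ by any deviation.

Our decoder only evaluates one player's marginal distribution functions to inverse-polynomial accuracy. It therefore applies to finitely supported outputs and, as a randomized reduction, to samplers.

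**Theorem 2.3 ([BFGS26]).** There is a polynomial $P$ for which it is PPAD-hard to find a $1/P(d)$-Nash equilibrium of a $d\times d$ bimatrix game $(A,B)$ whose matrices have entries in $\{0,1\}$ and at most three ones in every row and column.

**Lemma 2.4 (Source problem).** The following problem is PPAD-hard. Given $C\in\{0,1\}^{n\times n}$ with at most three ones per column, and $Q\ge n\ge2$ in unary, find a distribution $a$ with $a^\top Ca\ge\max_j(Ca)_j-1/Q$.

*Proof.* Suppose column $j$ of $A$ is zero. Then either some $B_{ij}=1$ and $(i,j)$ is a pure equilibrium, or the column is zero in both matrices and can be deleted. Zero rows of $B$ are handled symmetrically. We may thus assume that every column of
$$C=\begin{pmatrix}0&A\\B^\top&0\end{pmatrix}$$
contains a one. Take $Q=4nP(d)$ and split a solution into blocks $(a',a'')$. Since $\max_j(Ca)_j\ge1/n$, we have $1/(2n)\le a^\top Ca\le2\|a'\|_1\|a''\|_1$. The normalized blocks have regret at most $1/(Q\|a'\|_1\|a''\|_1)\le 1/P(d)$. ∎

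We also use a standard Lagrangian rounding fact.

**Lemma 2.5.** Let $r_f:[0,\infty)\to[0,v]$ be finitely many nondecreasing, right-continuous, eventually constant functions, and let $B>0$. There are $\lambda\ge0$ and maximizers $y_f^*$ of $r_f(y)-\lambda y$ such that $\Delta=B-\sum_fy_f^*$ satisfies $\Delta\ge0$ and $\lambda\Delta\le v$. If $\lambda>0$ and every $r_f$ is constant on $[1,\infty)$, then also $\Delta\le1$.

*Proof.* Maximizers exist by upper semicontinuity. Take the least $\lambda$ at which the smallest maximizers sum to at most $B$. If $\lambda>0$, the largest maximizers sum to at least $B$, because limits of maximizers are maximizers. Switch from smallest to largest, one field at a time, while the sum remains at most $B$. Then $\Delta$ is at most the size of one switch, and $\lambda$ times that size is a difference of two values of some $r_f$. ∎

## 3 The reduction

### 3.1 Roadmap

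The players are a *stabilizer* $S$, an *inspector* $J$ and a *primary* $R$. Two small parameters $p\gg h\gg p^2$ organize the proof.

Players $S$ and $J$ compete on almost all fields, with $J$ bidding on each with probability about $p$. Player $R$ usually puts her entire budget on a separate participation field. She is *active* elsewhere with probability about $h$. Her payoff when active has three layers.

| Order | Effect |
|---|---|
| $1$ | Budget converts into value at an almost constant rate. |
| $p$ | Partial bids are inefficient, so she must choose a coded bundle. |
| $h$ | Her mixed strategy changes the bundle payoffs and simulates $C$. |

All errors in comparisons between bundles will be of order $p^2$, up to polynomial factors.

### 3.2 The code

Fix a source instance $(C,Q)$, and let $N$ be a sufficiently large constant multiple of $Q^3$. Put
$$D=2n^4,\quad T=ND^3,\quad E=2nT,\quad W=7n^2N^2E,\quad s_j=T+j+j^2D+j^3D^2 .$$
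Bundles are indexed by $k=(1,i)$ and $k=(2,i)$ for $i\in[n]$. The first coordinate is the *class* of the bundle. Let $A_{(1,i)}=\{j:C_{ji}=1\}$ and $A_{(2,i)}=\{i\}$. There are $4n$ *code fields*, with weights
$$w(\mathrm{big}_i)=W-(2n+i)E,\qquad w(\mathrm{link}_j)=s_j,\qquad w(\mathrm{bal}_k)=(2n+i)E-\sum_{j\in A_k}s_j .$$
Bundle $k$ consists of $\mathrm{big}_i$, $\mathrm{bal}_k$ and the fields $\mathrm{link}_j$ with $j\in A_k$. Link fields and balancing fields are called *small*.

**Lemma 3.1.** A set of code fields has weight $W$ exactly when it is a bundle.

*Proof.* Bundles have weight $W$. Conversely, all small fields together weigh at most $W/N^2$. A set of weight $W$ therefore contains exactly one big field, say $\mathrm{big}_i$, and its small fields weigh $(2n+i)E$.

All link fields together weigh less than $E$, and each balancing field weighs more than $2nE$. Hence the set contains exactly one balancing field $\mathrm{bal}_k$, whose index is $i$. Its link fields have the same total weight as those of $A_k$. No carries occur in these sums, so the two index sets have the same cardinality and the same first three power sums. Since $|A_k|\le3$, Newton's identities show that the sets are equal. ∎

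Define
$$u=\frac1W,\quad s=\frac TW=\frac1{14n^3N^2},\quad\theta=\frac{u}{10^5n},\quad d_{(1,i)}=\frac{\theta s}2,\quad d_{(2,i)}=4\theta s .$$
The *length* of a code field is $b_f=w(f)/W$, except that we add $d_k$ to the length of $\mathrm{bal}_k$. Bundle $k$ then has length $1+d_k$. The small fields have total length at most $2/N^2$, and
$$s\le b_{\rm link}\le(1+1/N)s,\qquad 8s\le b_{\rm bal}\le7n^2s,\qquad1-N^{-2}\le b_{\rm big}\le1-u. \tag{1}$$

The *input* of bundle $(1,i)$ is $\mathrm{big}_i$, and the input of bundle $(2,i)$ is $\mathrm{link}_i$. The *canonical vector* $y^k$ assigns $b_f-d_k$ to the input, $b_f$ to the other fields of the bundle, and zero elsewhere.

For vectors with $0\le y_f\le b_f$ and $\sum_fy_f\le1$, define the *loss*
$$\Lambda(y)=\sum_fy_f\Big(1-\frac{y_f}{b_f}-\theta_f\Big)+\frac12\Big(1-\sum_fy_f\Big).$$
Here $\theta_f=0$ on big fields, $\theta_f=\theta$ on link fields, and $\theta_f=\theta+\chi_k/b_f$ on $\mathrm{bal}_k$. We choose $\chi_k$ so that $\Lambda(y^k)=-\theta$. Without $\chi_k$, this loss would lie in $[-\theta,d_k]$. Thus $0\le\chi_k\le2\theta$, and every $\theta_f$ is at most $1/100$.

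**Lemma 3.2 (Code geometry).** For every $y$ there is a bundle $k$ with
$$\Lambda(y)+\theta\ge\tfrac{\theta}{4}\|y-y^k\|_1 .$$

*Proof.* Let $o=1-\sum_fy_f$ and $\Phi=o+\sum_f\min\{y_f,b_f-y_f\}$. Then $\Lambda(y)\ge\Phi/2-5n\theta$, which proves the claim when $\Phi\ge u/10$.

Otherwise, round each coordinate to the nearer of $0$ and $b_f$. The fields rounded up have total length within $u/10$ of one. Since $\sum_kd_k<u/10$, their weight is $W$, so they form a bundle $k$.

Let $e_f=b_f-y_f$ on this bundle, and let $X$ be $o$ plus the sum of the coordinates outside it. Then $\sum_fe_f=d_k+X$. A field of the bundle contributes
$$-\theta_fb_f+e_f(1+\theta_f-e_f/b_f)$$
to the loss, and this is increasing for $e_f\le b_f/2$. The remaining terms contribute at least $X/4$. Delete the coordinates outside the bundle and scale the $e_f$ to numbers $e_f'$ with sum $d_k$. The resulting vector $y'$ satisfies $\Lambda(y)\ge\Lambda(y')+X/4$ and $\|y-y'\|_1\le2X$.

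Put $\kappa_f=1+\theta_f-d_k/b_f$. By (1), every other field of the bundle has $\kappa_f\ge\kappa_{\rm in}+\theta/2$, where "in" denotes the input. In class 1 the margin is at least $\theta-d_k/s$. In class 2 it is at least $-\theta+d_k/(2s)-d_k/(8s)$. Since $e_f'\le d_k$,
$$\Lambda(y')-\Lambda(y^k)\ge\sum_fe_f'(\kappa_f-\kappa_{\rm in})\ge\tfrac\theta4\|y'-y^k\|_1 .$$
The triangle inequality completes the proof. ∎

### 3.3 The Blotto instance and payoff scales

Let $1/\eta$ be a sufficiently large integer, polynomial in $N$, and set
$$p=\eta^2,\qquad h=\eta^3,\qquad\beta=h/N .$$
We write $O_N(\cdot)$ when the hidden factor is polynomial in $N$ and independent of $\eta$ and of the parameters introduced below.

Besides the code fields, the game has a participation field, numbered $0$, and $M$ *buffers* of equal length $\omega$. The number $M$ is a large power of $1/p$, fixed in Section 7. Code fields and buffers are the *common* fields, and we choose $\omega$ so that their total length is $2/p$. Budgets and unnormalized values are as follows.

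| Player | Budget | Field $0$ | Code field $f$ | Buffer |
|---|---|---|---|---|
| $S$ | $1/p$ | $0$ | $b_f/p$ | $\omega/p$ |
| $J$ | $1$ | $2/(1+h)$ | $b_f$ | $\omega$ |
| $R$ | $1$ | $p^{-10}$ | $v_f$ | $(1-p/2)\omega$ |

Here $v_f=(1+p\theta_f)b_f$, with an additional $\beta$ when $f$ is a class-2 balancing field. In particular, $b_f\le v_f\le(1+p/50)b_f$. All payoffs below use these unnormalized values.

### 3.4 Stable profiles

We treat continuous and grid equilibria together. The *return* of a bid $y$ is
$$r_{if}(y)=v_{if}\prod_{j\ne i}\Pr[x_{jf}\le y].$$
It counts ties as wins, so it bounds the actual payoff from above. Put $\delta=1/(4M)\le\omega$. A player is *all-in* if she places her whole budget on field $0$.

**Definition 3.3.** A profile is *$\varepsilon$-stable* if there are numbers $U_i$ such that:

1. $U_i\ge\sum_fr_{if}(y_f)$ whenever $y\ge0$ and $\sum_fy_f\le B_i-\delta$;
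2. for $i\in\{J,R\}$, the all-in payoff is at most $U_i$;
3. the *deficit* of an allocation, defined as $U_i$ minus its expected payoff, is almost surely nonnegative and has mean at most $2p^{-10}\varepsilon$.

An $\varepsilon$-Nash equilibrium is $\varepsilon$-stable, with $U_i$ the supremum of the deviation payoffs. Indeed, each player's values sum to at most $2p^{-10}$, and adding $\delta/m$ to every bid turns all ties into wins. The same holds for an $\varepsilon$-Nash equilibrium of the game restricted to multiples of $1/Z$ with $Z\ge4m^2$: raise every bid to the next grid point.

Fix an $\varepsilon$-stable profile. A quantity is *negligible* if it is at most $p^{-K}(\varepsilon+\omega)^{1/K}$ in absolute value, for an absolute constant $K$. The symbol $\nu$ denotes a nonnegative negligible quantity that may change between occurrences. Negligibility is preserved by square roots and by multiplication by fixed powers of $1/p$. We assume $\varepsilon+\omega\le p^{K_0}$, with $K_0$ large enough that every negligible quantity below is at most $p^{100}$.

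## 4 Prices and calibration

Let $\iota$ be the probability that $J$ is all-in. Player $R$ is *active* when she is not all-in, and we denote this probability by $\alpha$. For $i\in\{J,R\}$, let $z_i$ be her expected spending on common fields and $\ell_i$ the expected total length of common fields she wins. Put $z=z_J+z_R$ and $\ell=\ell_J+\ell_R$. Note that $z_J\le1-\iota$ and $z_R\le\alpha$.

### 4.1 Guarantees

We use the familiar uniform-bid guarantee. If the opponents' expected bids on a field sum to $t$, a bid uniform on $[0,c]$ is weakly highest with probability at least $1-t/c$.

To spend $t$ on *paired bids*, choose $\lfloor t/\omega\rfloor$ disjoint random pairs of buffers. On each pair bid $(\xi\omega,(1-\xi)\omega)$, with $\xi$ uniform on $[0,1]$.

**Lemma 4.1.** We have
$$1-pz_R-\nu\le U_J\le\frac{\iota}{1+h}+z_J+O_N(p)z_R+2p^8. \tag{2}$$
Moreover, $z\ge h/2$ and $\ell\ge z-O_N(p)z_R-3p^8$.

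*Proof.* We consider four deviations.

*The stabilizer.* Omit at most four buffers and split the other common fields into two groups, each of length at most $1/p-\omega$. Bid $\xi b_f$ on one group and $(1-\xi)b_f$ on the other. The expected length lost is at most $z+4\omega$, so $\ell\le z+\nu$.

*The inspector.* Choose at most one code field, each with probability $p$, and bid uniformly up to its length. Spend the remainder, less $\delta$, on paired bids. Each buffer is then used with probability between $p-O(p\omega)$ and $p$. The return is at least $p(2/p-1/p-z_R)-O(\omega)$, which gives the lower bound in (2).

*The primary on common fields.* Keep the bid on field $0$ and replace spending $t$ on common fields by paired bids. These cover length $2t-O(\omega)$ and win with average probability at least $1/2-O_N(p)$. Her values are within a factor $1\pm p$ of the lengths, so $\ell_R\ge(1-O_N(p))z_R-\nu$.

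*The primary on field $0$.* In every realization, going all-in increases her share by at least
$$(\text{share of }J)-\tfrac12\mathbf 1\{J\text{ is all-in}\}.$$
To see this, suppose the expression is positive. If $J$ is not all-in, the deviation wins outright. If $J$ is all-in, he is the sole winner and the deviation wins one half. The other values of $R$ sum to at most $3/p$, so the expected share of $J$ on field $0$ is at most $\iota/2+4p^9$.

The last bound gives $U_J\le\iota/(1+h)+\ell_J+p^8$. The first and third deviations give $\ell_J\le z_J+O_N(p)z_R+\nu$, completing (2). Comparing the two sides of (2) yields $z\ge h/2$. Finally,
$$\ell_J\ge1-pz_R-\frac{\iota}{1+h}-2p^8\ge z_J-pz_R-2p^8 .$$
Add the bound on $\ell_R$. ∎

### 4.2 The stabilizer's price

For a price $\lambda$, let $\sigma_f=\max_y(r_{Sf}(y)-\lambda y)$. Define the nonnegative *gap*
$$\Gamma_f(y)=\sigma_f+\lambda y-(\text{actual expected payoff to }S\text{ from bidding }y\text{ on }f).$$

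**Lemma 4.2.** There is $\lambda\ge0$ for which $\Gamma:=\sum_f\mathbb E\,\Gamma_f(x_{Sf})$ is negligible and
$$(\sqrt z-\sqrt\lambda)^2\le O_N(p)z_R+4p^8 .$$

*Proof.* Apply Lemma 2.5 to all returns of $S$, with $B=1/p-\delta$. Her expected payoff equals $\sum_f\sigma_f+\lambda/p-\Gamma$. If $\lambda=0$, the deviation $y^*$ shows that $\Gamma$ is negligible. Otherwise $\Delta\le1$, and $\lambda\sum_fy_f^*\le2/p^2$ gives $\lambda\le4/p$.

We claim that at least $M/10$ buffers satisfy $\Pr[x_{Sf}>y_f^*+\omega/10]\ge1/10$. Suppose not, and consider bids $y_f^*+\omega/10$ by $J$ on all buffers. They cost at most $0.61M\omega$. Player $R$ can exceed them on at most $10/\omega$ buffers, so they return at least $0.8M\omega$. Taking these bids in decreasing order of return per unit cost gives $U_J\ge1.3(1-\delta)-\omega$. This contradicts (2).

Among these buffers, select the $\lceil10/\omega\rceil+1$ with the smallest expected gaps. Their expected gaps sum to $O(p)\Gamma$. On each, choose a bid above $y_f^*+\omega/10$ whose gap is at most ten times the expected gap.

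Raise $y^*$ to these bids, one at a time, until the next raise would exceed $B$. Each raise adds at least $\lambda$ times its size, minus its gap. For the raise that does not fit, $\lambda$ times its size is at most $\omega/p$ plus its gap. Hence
$$U_S\ge\sum_f\sigma_f+\lambda(1/p-\delta)-\omega/p-O(p)\Gamma .$$
Stability gives $\Gamma\le\nu+O(p)\Gamma$, so $\Gamma$ is negligible.

For any $t>0$, bound each $\sigma_f$ from below by a bid uniform on $[0,tb_f]$. Summing and using that $S$ earns $(2/p-\ell)/p$, we obtain $\ell\le z/t+\lambda(t-1)+\nu$. Taking the infimum over $t$ gives $\ell\le2\sqrt{\lambda z}-\lambda+\nu$. Now apply Lemma 4.1. ∎

**Corollary 4.3.** Player $S$ bids more than $h$ on field $0$ with negligible probability. Moreover,
$$\alpha\le2h,\qquad\iota=O_N(p),\qquad\lambda=1+O_N(p).$$

*Proof.* Lemmas 4.1 and 4.2 give $\lambda\ge z/4\ge h/8$. Since $\Gamma_0(y)=\lambda y$, the first claim follows.

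By going all-in, $J$ therefore earns at least $(1+\alpha)/(1+h)-\nu$. By (2), $U_J\le1+O_N(p)\alpha+2p^8$, so $\alpha\le2h$. Inequality (2) now reads
$$1-O_N(ph)\le\frac{\iota}{1+h}+z_J\le1-\frac{\iota h}2 .$$
Thus $\iota=O_N(p)$ and $z=1+O_N(p)$. Lemma 4.2 gives the estimate on $\lambda$. ∎

### 4.3 The inspector's price

For a price $\mu$, let $\pi_f=\max_y(r_{Jf}(y)-\mu y)$ on common fields. Define $\pi_0$ in the same way, with $y<1$.

**Lemma 4.4.** There is $\mu=1+O_N(p)$ such that $U_J\ge\mu+\pi_0-\nu$ and the following quantities are negligible, where the sums range over common fields:
$$\sum_f\pi_f,\qquad\sum_f\mathbb E\big[\pi_f+\mu x_{Jf}-r_{Jf}(x_{Jf})\big],\qquad\Pr[10h<x_{J0}<1].$$

*Proof.* Apply Lemma 2.5 to the buffers, with $B=1-\delta$. Let $\Pi$ be the sum of $\pi_f$ over buffers. The resulting bids return at least $\mu(1-\delta)+\Pi-\omega$, so (2) gives $\mu+\Pi\le1+O_N(p)$. Uniform bids on $[0,\omega]$ give
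$$\Pi\ge(1-\mu)M\omega/2-O_N(1).$$
Hence $\mu=1+O_N(p)$.

Taking the most efficient of these bids first, any budget $t\le1-\delta$ returns at least $t(\mu+\Pi)-\nu$. On field $0$, bids below one return at most $2\alpha\le4h$, so $\pi_0$ is attained at a bid of at most $5h$. On a code field, $\pi_f$ is attained at a bid of at most $b_f/\mu\le1-u/2$. Player $J$ can therefore combine the maximizer on field $0$, at most one code-field maximizer, and buffers. This proves
$$U_J\ge\mu+\pi_0+\Pi^*-\nu,\qquad\Pi^*=\max\Big\{\Pi/2,\ \max_{f\text{ code}}\pi_f\Big\}. \tag{3}$$

We next show that $J$ rarely collects the surplus of any common field:
$$\mathbb E\big(r_{Jf}(x_{Jf})-\mu x_{Jf}\big)_+\le\eta\pi_f+\mathbb E\,\Gamma_f(x_{Sf}). \tag{4}$$
Only bids below $c=b_f/\mu$ contribute, so we may assume $\Pr[x_{Jf}\le c]>\eta$. Choose $y_0$ with
$$\Pr[y_0<x_{Jf}\le c]\le\eta\le\Pr[y_0\le x_{Jf}\le c].$$
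Comparing with the bid $c$, any bid of $S$ that is at most $y_0$ has gap at least
$$(b_f/p)(\eta/2)(1-\alpha)-\lambda c\ge b_f .$$
Thus $b_f\Pr[x_{Sf}\le y_0]\le\mathbb E\,\Gamma_f(x_{Sf})$. The left side bounds the return of $J$ from every bid at most $y_0$, which proves (4).

By (3), an allocation $x$ of $J$ that is not all-in has deficit at least
$$\Pi^*+\big[\pi_0+\mu x_0-r_{J0}(x_0)\big]+\sum_{f\text{ common}}\big[\mu x_f-r_{Jf}(x_f)\big]-\nu .$$
These allocations have probability at least $1/2$. Averaging and using (4) gives $\Pi^*/2\le\eta(2+4n)\Pi^*+\nu$. Hence $\Pi^*$, and with it $\sum_f\pi_f$, is negligible.

The same deficit bound now gives the other two claims. For the second, all-in allocations contribute at most $\sum_f\pi_f$. For the third, the first bracket is at least $5h$ when $x_0>10h$. ∎

### 4.4 The primary's outside option

**Lemma 4.5.** Consider bids of $R$ on the buffers with total $t\le1$.

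(a) Their return is at most $(1-p/2+O(h))\mu t+\nu$.

(b) For every $\Delta\in[0,1]$, raising them by a total of at most $\Delta$ can add at least $(1-p/2-O(h))\mu\Delta-\nu$ to the return.

*Proof.* Since $R$ bids zero with probability at least $1-2h$, the definition of $\pi_f$ gives
$$\omega\Pr[x_{Sf}\le y]\le\frac{\mu y+\pi_f}{1-2h}. \tag{5}$$
This proves (a).

Put $c=\omega/\mu$ and $c_1=(1+h)c$. Averaged over buffers, $\Pr[x_{Jf}>c_1]$ is negligible by Lemma 4.4. The average of $\Pr[x_{Rf}>c_1]$ is at most $\alpha/(Mc_1)=O(hp)$, and the average gap of $S$ is at most $\nu\omega$. By Markov's inequality, these three bounds hold up to constant factors on at least half of the buffers.

On such a buffer, comparison with $c_1$ shows that bids of $S$ above a suitable $c_2=(1+O(h))c$ have gap at least $h\omega$. They therefore have negligible probability, and $R$ wins with probability $1-O(hp)$ by bidding $c_2$.

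On at least $M/4$ of these buffers the given bid $y$ is at most $c/2$. By (5), raising it to $c_2$ adds at least $(1-p/2-O(h))\mu(c_2-y)-2\pi_f$. Make such raises until the next one does not fit in $\Delta$. The final rounding costs $O(\omega)$. ∎

**Lemma 4.6 (Calibration).** We have $h/2\le\alpha\le2h$. Every active allocation with deficit at most $p^2$ bids at most $11h$ on field $0$.

*Proof.* By bidding $10h$ on field $0$ and using the buffers, $R$ obtains return at least $p^{-10}(1-\iota)+1/2-\nu$. Going all-in earns at most $p^{-10}(1-\iota/2)+\nu$, since zero bids on common fields return $O(\sum_f\pi_f)$. She is all-in with probability at least $1/2$, so that action has negligible deficit. Hence $\iota\ge p^{10}/2$.

It follows that going all-in also has negligible deficit for $J$. By (2),
$$\frac{1+\alpha}{1+h}+\sum_{f\text{ common}}\pi_f\ge1-p\alpha-\nu ,$$
so $\alpha\ge h/2$.

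Finally, lowering a bid $t\in(11h,1)$ on field $0$ to $10h$ loses a negligible return. By Lemma 4.5, the freed budget gains at least $h/2-\nu>p^2$. ∎

## 5 The three-way contest

We now determine the return of $R$ on a code field. Put $q=p\lambda/\mu=p+O_N(p^2)$, and define
$$\varphi(y)=y(1-q+qy)\quad(0\le y\le1),\qquad\varphi(y)=1\quad(y\ge1).$$
Let $H_f$ be the distribution function of her own bid on $f$.

**Lemma 5.1.** For every code field $f$ and every $x\ge0$,
$$\Big|\,r_{Rf}(x)-v_f\frac{\varphi(\mu x/b_f)}{H_f(x)^2}\Big|\le\nu .$$

*Proof.* Measure bids in units of $b_f/\mu$. Let $F,G,H$ be the distribution functions of $S,J,R$, respectively. Then $H\ge1-2h$, and the return of $R$ is $v_fFG$. Define $\tau$ by $\max_y(GH(y)-qy)=1-q\tau$, and put $g(y)=1-q\tau+qy$. Lemma 4.4 and the definition of $\tau$ give
$$FH(y)\le y+\nu,\qquad GH(y)\le g(y)\qquad(y\ge0). \tag{6}$$

By Lemmas 4.2 and 4.4 and Markov's inequality, there is a negligible $\nu_0$ such that $J$ and $S$ bid outside
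$$\mathcal J=\{y:FH(y)\ge y-\nu_0\},\qquad\mathcal S=\{y:GH(y)\ge g(y)-\nu_0\},$$
respectively, with probability at most $\nu_0$. Both sets are compact, and $0\in\mathcal J\subseteq[0,1+\nu_0]$. We will show that the inequalities in (6) are nearly tight throughout the relevant range.

**Preliminary bounds.** At $y=\max\mathcal S$ we have $F(y)\ge1-\nu$, so $H(y)\le y+\nu$. Therefore
$$1-q\tau\le H(y)-qy+\nu\le1-q+\nu ,$$
and $\tau\ge1-\nu$. Evaluating the second inequality of (6) at $\max\mathcal J$ gives $\tau\le2$. Thus $\psi(y)=y/g(y)$ is increasing, with $\psi'\le(1-q+\nu)/g^2$. We claim that
$$FG\le\psi G^2+\nu\ \text{ everywhere},\qquad FG\ge\psi G^2-\nu\ \text{ on }\mathcal J. \tag{7}$$
The second inequality follows from $1/H\ge G/g$. For the first, let $x=\max(\mathcal S\cap[0,y])$. Then
$$F(y)\le F(x)+\nu\le x/H(x)+\nu\le\psi(x)G(x)+\nu\le\psi(y)G(y)+\nu .$$
If there is no such $x$, then $F(y)$ is negligible.

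Player $R$ can lower a bid $y$ to $y_0$ and move the savings, less $\delta$, to the buffers. By Lemma 4.5, an allocation containing the bid $y$ has deficit at least
$$v_f\Big[(1-\tfrac{3p}4)(y-y_0)-\big(FG(y)-FG(y_0)\big)\Big]-\nu. \tag{8}$$

**Step 1: the stabilizer bids just below every point of $\mathcal J$.** For $x\in\mathcal S$ and $y\in\mathcal J$ with $x\le y$, we show
$$y-x\le8\big(F(y)-F(x)\big)+\nu. \tag{9}$$
Put $d=y-x$ and suppose $F(y)-F(x)\le d/8$. By (6), $FH$ increases by at least $d/2-\nu$ between the midpoint and $y$. Hence $R$ bids in $(x+d/2,y]$ with probability at least $d/4-\nu$.

On the other hand, (6) and $x\in\mathcal S$ give $G(y)-G(x)\le2qd+\nu$. Applying (8) with $y_0=x$, each of these bids has deficit at least $v_fd/4-\nu$. Thus $d$ is negligible, proving (9).

**Step 2: $\mathcal J$ has only negligible gaps.** Let $y_1<y_2$ be consecutive points of $\mathcal J$, and put $d=y_2-y_1$. We also allow $y_1=\max\mathcal J<\tau$, in which case we put $y_2=\infty$ and $d=\tau-y_1$. We show that $d$ is negligible.

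On $[y_1,y_2)$ we have $G\le G(y_1)+\nu$. Since $G(y_1)\le g(y_1)/(1-2h)$, inequality (7) and the bound on $\psi'$ give
$$FG(y)-FG(y_1)\le(1-\tfrac{7p}8)(y-y_1)+\nu .$$
By (8), a bid of $R$ at $y$ in this interval has deficit at least $v_fp(y-y_1)/8-\nu$. Unless $d$ is negligible, she therefore bids in $[y_1+d/4,y_2)$ with probability at most $qd/8$. Consequently,
$$GH(y)\le g(y_1+d/4)+qd/8+\nu\qquad(y_1+d/4\le y<y_2). \tag{10}$$
If $y_2=\infty$, letting $y\to\infty$ gives $1\le1-5qd/8+\nu$, so $d$ is negligible.

Suppose $y_2$ is finite. Unless $d$ is negligible, (10) shows that $\mathcal S$ misses $[y_1+d/2,y_2)$. Apply (9) to $y_2$ and the last point of $\mathcal S$ before this interval. It follows that $S$ has an atom of mass at least $d/16-\nu$ at $y_2$. If there is no such point, the same conclusion follows from $F(y_2)\ge y_2-\nu$.

Ties yield at most half a share, so the actual expected share of $S$ at $y_2$ is at most
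$$\tfrac12\big(GH(y_2-)+GH(y_2)\big)\le g(y_2)-qd/16+\nu .$$
The atom thus contributes at least $(b_f/p)qd^2/256-\nu$ to $\Gamma$. Again $d$ is negligible.

**Conclusion.** Step 2 gives $|\tau-1|\le\nu$ and shows that every $y\in[0,1]$ has a point of $\mathcal J$ in $[y-\nu,y]$. By monotonicity, $FH(y)\ge y-\nu$. By (9), either $y$ is negligible or $\mathcal S$ also has a point in $[y-\nu,y]$, in which case $GH(y)\ge g(y)-\nu$.

Together with (6), this gives $|FG-\varphi/H^2|\le\nu$ on $[0,1]$. In particular, $FG(1)$ and $H(1)$ are at least $1-\nu$, so the estimate also holds beyond one. ∎

## 6 Payoff transfer and decoding

Call an active allocation of $R$ *regular* if its deficit is at most $p^2$. The other active allocations have negligible probability.

Fix a regular allocation $x$. By Lemma 4.6, $B:=\mu(1-x_0)=1+O_N(p)$. On code fields define
$$y_f=\frac{\min\{\mu x_f,b_f\}}{\max\{B,1\}} ,$$
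so that $y$ lies in the domain of $\Lambda$. The *surplus* of $x$ is its return on common fields minus $B+p\theta$. Also write $\overline H_f=1-H_f$, which is at most $2h$.

**Lemma 6.1.** Every regular allocation has a unique *type* $k$ with $\|y-y^k\|_1=O_N(\eta)$. Its surplus is at most
$$\beta\,\mathbf 1\{k\text{ has class }2\}+2\sum_{f\in\text{bundle }k}b_f\overline H_f(x_f)+O_N(p^2). \tag{11}$$
For every bundle $k'$ with input $f$, its surplus is at least
$$\beta\,\mathbf 1\{k'\text{ has class }2\}+2(b_f-d_{k'})\,\overline H_f\Big(\frac{b_f-d_{k'}/2}{\mu}\Big)-O_N(p^2). \tag{12}$$

*Proof.* Expand Lemma 5.1, using $q=p+O_N(p^2)$ and $H_f^{-2}=1+2\overline H_f+O(h^2)$. The return on a code field is
$$\min\{\mu x_f,b_f\}-py_f\Big(1-\frac{y_f}{b_f}-\theta_f\Big)+2y_f\overline H_f(x_f)+O_N(p^2),$$
plus $\beta y_f/b_f$ on a class-2 balancing field. Bound the buffers by Lemma 4.5(a). The surplus is then at most
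$$-p(\Lambda(y)+\theta)+\beta\!\!\sum_{\text{class-2 bal}}\!\frac{y_f}{b_f}+2\sum_fy_f\overline H_f(x_f)+O(h)\Big(1-\sum_fy_f\Big)+O_N(p^2). \tag{13}$$

For the lower bound, keep $x_0$ and bid $b_f/\mu$ on each non-input field of $k'$. Put the remainder, less $\delta$, on the input. This last bid is $(b_f-d_{k'}+O_N(p))/\mu$, which is below the argument of $\overline H_f$ in (12). The same expansion, together with $\Lambda(y^{k'})=-\theta$ and regularity, proves (12).

Comparing (12) with (13) gives $p(\Lambda(y)+\theta)=O_N(h)$. By Lemma 3.2, $y$ is within $O_N(h/p)=O_N(\eta)$ of a canonical vector. This vector is unique because distinct canonical vectors are at distance at least $s$. Substituting into (13), and using $h\eta=p^2$, proves (11). ∎

Let $a_i$ and $a_i'$ be the probabilities of regular allocations of types $(1,i)$ and $(2,i)$, respectively.

**Proposition 6.2.** We have $\sum_ia_i\ge h/4$. Whenever $a_i>0$,
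$$(Ca)_i\ge\max_j(Ca)_j-O(n^2h/N).$$

*Proof.* Type $(2,i)$ nearly completes the input $\mathrm{big}_i$ of bundle $(1,i)$. Likewise, type $(1,i)$ nearly completes the input $\mathrm{link}_j$ of bundle $(2,j)$ whenever $C_{ji}=1$. By (12), every regular allocation therefore has surplus at least
$$\max\Big\{\max_ia_i',\ \ \beta+2s(1-1/N)\max_j(Ca)_j\Big\}-O_N(p^2). \tag{14}$$

For any type of positive probability, choose an allocation of that type near the top of its distribution on the big field. More precisely, require that regular allocations of the same type bid higher there with probability at most $p^2$. We apply (11) to these representatives.

For type $(1,i)$, the mass above its bid on $\mathrm{big}_i$ is at most $a_i'+O(p^2)$. The small fields have total length at most $2/N^2$. Its surplus is thus at most
$$2a_i'+8h/N^2+O_N(p^2). \tag{15}$$

For type $(2,i)$, the mass above its bid on $\mathrm{big}_i$ is $O(p^2)$, because type $(1,i)$ bids lower there. The mass above it on $\mathrm{link}_i$ is at most $(Ca)_i+a_i'+\nu$. On its balancing field, that mass is at most $a_i'+\nu$. By (1), its surplus is at most
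$$\beta+2s(1+1/N)(Ca)_i+O(n^2s)\,a_i'+O_N(p^2). \tag{16}$$

If some $a_i'$ is positive, (14) and (16) give $\max_ja_j'\le\beta+O(h/N^2)\le2\beta$. In all cases, then, $\sum_ja_j'\le2nh/N\le h/8$. Since $\alpha\ge h/2$, we obtain $\sum_ia_i\ge h/4$.

Now suppose $a_i>0$. By (14) and (15),
$$2a_i'\ge\beta-8h/N^2-O_N(p^2)>0 .$$
Hence (16) applies to this same index $i$. Compare it with the second term of (14), cancel $\beta$, and divide by $2s$. The claim follows from $a_i'\le2h/N$, $(Ca)_j\le2h$ and $O_N(p^2)=O_N(\eta)h$. ∎

**Decoding the source equilibrium.** Let $\hat a_i$ be the probability that $R$ bids more than half the length of $\mathrm{bal}_{(1,i)}$ on that field. By Lemma 6.1, $|\hat a_i-a_i|\le\nu$. Estimate these probabilities to within $p^2$ and normalize them. By Proposition 6.2, the resulting distribution $\bar a$ satisfies
$$\bar a^\top C\bar a\ge\max_j(C\bar a)_j-O(n^2/N)\ge\max_j(C\bar a)_j-1/Q .$$
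Thus every $\varepsilon$-stable profile yields a solution of the source problem.

## 7 Existence and PPAD membership

It remains to show that the constructed continuous game has approximate equilibria. In these instances, grid equilibria do transfer.

**Proposition 7.1.** In an $\varepsilon$-stable profile, every player's gain from any continuous deviation is negligible.

*Proof.* Every allocation of $S$ earns at most $\sum_f\sigma_f+\lambda/p$. This exceeds her expected payoff by the negligible quantity $\Gamma$.

For $J$ and $R$, the all-in deviation is covered by stability. Any other allocation of $J$ earns at most
$$\mu+\pi_0+\sum_{f\text{ common}}\pi_f\le U_J+\nu$$
by Lemma 4.4.

Consider an active allocation of $R$. It bids at least $1/2$ on field $0$, or at least $\delta$ on some common field, because $(4n+M)\delta<1/2$. Lower that bid by $\delta$. The return falls by a negligible amount in each case:

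- On field $0$, the opponents bid in $(10h,1)$ with negligible probability.
- On a buffer, the entire value is at most $\omega$.
- On a code field, Lemma 5.1 applies, with $\varphi$ Lipschitz and $H_f$ nondecreasing.

The modified bids sum to $1-\delta$, so their return is at most $U_R$. ∎

*Proof of Theorem 1.1.* Consider the finite game with mesh $1/(4m^2)$. By Nash's theorem it has an $\omega$-Nash equilibrium, and every such profile is $\omega$-stable. By Proposition 7.1, its normalized regret in the continuous game is at most $p^{-K}(2\omega)^{1/K}$, for an absolute constant $K$.

Set $\gamma_0=1/(2K)$ and fix $\gamma\le\gamma_0$. We have $m=M+4n+1$ and $\omega\le4/(pm)$. Taking $M$ to be a sufficiently large constant power of $1/p$ therefore ensures both
$$p^{-K}(2\omega)^{1/K}\le m^{-\gamma}\qquad\text{and}\qquad m^{-\gamma}+\omega\le p^{K_0}.$$
The instance has polynomial size and can be constructed in polynomial time.

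The first inequality gives a finitely supported $m^{-\gamma}$-Nash equilibrium. The second allows Sections 4–6 to decode every $m^{-\gamma}$-Nash equilibrium, whether of the continuous game or of a grid game with $Z\ge4m^2$. Lemma 2.4 now gives PPAD-hardness and part (b).

Finally, computing an approximate equilibrium of a discrete equal-splitting Blotto game with polynomially bounded budgets belongs to PPAD [PK26, Corollary 3.2]; see also [BG26a]. Applying this to the finite game above, with accuracy $\omega$, completes part (a). ∎

## 8 Conclusions and discussion

We have shown that Colonel Blotto remains hard with a divisible resource. Three players suffice, with winner-takes-all payoffs and no prescribed thresholds or head starts. The winning thresholds arise in equilibrium, and the source game is simulated by the effect of one player's randomization on her opponents.

Two natural cases between our theorem and the FPTAS of [BG26b] remain open: two players with player-specific values, and three players with exactly common values. Our construction needs three bidders for the convex return in Lemma 5.1. It uses differences in values to reserve the participation field and to steer the choice of bundle. It also uses the splitting of an all-in tie to calibrate activation, and we do not know whether hardness holds under every rule that divides a tied battlefield among the highest bidders.
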